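\documentclass[reqno]{amsart}
\usepackage{amscd,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fin}{\mathrm{Fin}_{*}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Sp}_{\geq 0}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\linf}{\Omega^{\infty}}
\newcommand{\einfty}{E_{\infty}}
\newcommand{\ainfty}{A_{\infty}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CGrp}{CGrp}
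\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Units of ring spectra and spaces of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Blumberg, Gepner, Hopkins, and Rezk showed that the spectrum of
units $gl_{1}$ is right adjoint to $\splus\linf$, and deduced the
obstruction theory for $\einfty$ orientations of Thom spectra.  The
difficulty lies in passing from group-like $\einfty$ spaces to
connective spectra.  Earlier proofs do this by realizing a bar
construction and then controlling the homotopy fibers of the
realization.  We give a proof which omits both steps.  The delooping
of $G$ is a space of extensions of a free object by $G$, and the one
fact needed about it is that a split extension is a product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

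Since the work of Sullivan \cite{Sullivan} and of May, Quinn, Ray, and
Tornehave \cite{MQRT}, orientations have been studied through the
units of a ring spectrum.  For an $\einfty$ ring spectrum $R$, the
invertible components of $\linf R$ form a group-like $\einfty$ space
$GL_{1}R$, which is the zero space of a connective spectrum $gl_{1}R$.
Ando, Blumberg, Gepner, Hopkins, and Rezk \cite{ABGHR} organized the
$\einfty$ theory around the theorem that $gl_{1}$ is right adjoint to
the group ring functor $\splus\linf$; see also \cite{May:what}.  Their
obstruction theory for $\einfty$ orientations follows from it in a few
lines.

The adjunction has real content.  Applied to the sphere spectrum, it
says that $\splus QS^{0}$ is the free $\einfty$ ring spectrum on a
unit, which is a stable form of the Barratt--Priddy--Quillen theorem.
One can obtain the adjunction at once by quoting the recognition
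principle for infinite loop spaces, but that principle contains all of
the work.  In this paper we prove the adjunction without quoting any
recognition principle, even for single loop spaces.

\subsection{Extensions and classifying spaces}

The idea is visible for discrete abelian groups.  Consider the
groupoid of extensions
\[
   0\to G\to E\to X\to 0 .
\]
An extension with a chosen splitting is uniquely isomorphic to
$G\times X$.  So the extensions which admit a splitting form a
connected groupoid, whose fundamental group can be identified with the
set of splittings of $G\times X$, namely $\mathrm{Hom}(X,G)$.  For
$X=\mathbb{Z}^{n}$ this groupoid is a model for $(BG)^{n}$.  Extensions
can be pulled back along maps $\mathbb{Z}^{m}\to\mathbb{Z}^{n}$, and
this gives $BG$ its addition, together with all coherences.

We shall see that the same construction deloops any group-like
$\einfty$ space, and shows that its delooping is unique.  Commutativity
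is what makes it work: a split extension of arbitrary groups is only a
semidirect product.

\subsection{Earlier work}\label{sec:earlier}

The proof in \cite[\S3]{ABGHR} follows May \cite{May:gils}.  It uses
the monadic bar construction, the theorem that loops commute with
realization, the theorem that the free $\einfty$ space on $Y$ has group
completion $QY$, and several cofibrancy arguments.  Segal's method
\cite{Segal} is shorter, and its $\infty$-categorical versions are
shorter still.  The simplest that we know are those of Nardin
\cite[Ch.~3]{Nardin} and Yanovski \cite[\S5.3]{Yanovski}; compare
\cite[\S5.2.6]{HA}.

These proofs iterate the bar construction, and they rest on the
delooping theorem for groups in spaces.  To prove that theorem one
builds simplicial models of $EG\to BG$, contracts the first, and
identifies the fiber after realization.  The last step is a
quasifibration or descent theorem.  One also needs realization to
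commute with products in order to iterate.  We replace all of this by
the splitting lemma (Lemma \ref{lem:split}), which is proved by the five
lemma.  No simplicial object appears in our delooping argument.

Several ingredients are borrowed.  Lemma \ref{lem:EH} is the
Eckmann--Hilton argument, in the form given by Gepner, Groth, and
Nikolaus \cite[\S2]{GGN}.  The passage from one delooping to infinitely
many in Corollary \ref{cor:rec} is standard; see
\cite[\S5.3]{Yanovski}.  The assembly of the adjunction and its
application to orientations follow \cite{ABGHR}.

The idea that extensions deloop homomorphisms is due to Retakh
\cite{Retakh}, for abelian categories.  B\o rve and Trygsland \cite{BT}
extend his theorem to exact $\infty$-categories, starting from an
embedding into a stable $\infty$-category.  Delooping by a space of
torsors is also an old idea.  It underlies the space of $R$-lines in
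\cite{ABGHR}, and it is used in homotopy type theory to deloop special
classes of spaces \cite{BCFR,Warn}.  What we have not found in the
literature is the use of extensions of free objects to prove the
recognition principle itself, as in
\S\ref{sec:ext}--\ref{sec:deloop}.

\section{Overview}

We state the results, and then list what their proofs assume.

\subsection{The spectrum of units}

The main theorem is \cite[Theorems 2.1 and 3.2]{ABGHR}.

\begin{Theorem}\label{thm:main}
There is a functor $gl_{1}$ from $\einfty$ ring spectra to connective
spectra, unique up to equivalence, with a natural equivalence of
$\einfty$ spaces $\linf gl_{1}R\simeq GL_{1}R$.  It is right adjoint to
$\splus\linf$: there is an equivalence of spaces
\[
   \map_{\einfty}(\splus\linf b,R)\simeq\map_{\Sp}(b,gl_{1}R),
\]
natural in the connective spectrum $b$ and the $\einfty$ ring spectrum
$R$.
\end{Theorem}

We prove this as an adjunction of $\infty$-categories.  In particular it
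gives an adjunction of homotopy categories enriched over the homotopy
category of spaces.  In \S\ref{sec:classical} we check that the theorem
holds for the operad ring spectra used in \cite{ABGHR}, and that there
$gl_{1}$ is the classical functor.

\subsection{Orientations}

Let $R$ be an $\einfty$ ring spectrum, $b$ a connective spectrum, and
$f\colon b\to bgl_{1}R=\Sigma gl_{1}R$ a map with fiber $p$.  As in
\cite{ABGHR}, the Thom spectrum $Mf$ is the pushout of $\einfty$ ring
spectra
\begin{equation}\label{eq:thom}
\begin{CD}
\splus\linf gl_{1}R @>{\text{counit}}>> R\\
@VVV @VVV\\
\splus\linf p @>>> Mf.
\end{CD}
\end{equation}

\begin{Theorem}[{\cite[Theorem 2.10]{ABGHR}}]\label{thm:or}
For a map $\varphi\colon R\to A$ of $\einfty$ ring spectra, the
following spaces are equivalent:
\begin{enumerate}
\item the space of $\einfty$ $R$-algebra maps $Mf\to A$;
\item the fiber of $\map(p,gl_{1}A)\to\map(gl_{1}R,gl_{1}A)$ over
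$gl_{1}\varphi$;
\item the space of null-homotopies of $b\to bgl_{1}R\to bgl_{1}A$.
\end{enumerate}
\end{Theorem}

This is proved in \S\ref{sec:thom}, along with its $\ainfty$
counterpart.  We do not revisit the comparisons among models of the
Thom spectrum in \cite[\S8]{ABGHR}, on which these results do not
depend.

\subsection{Foundations}

We write $\T$ for the $\infty$-category of spaces, $\Sp$ for spectra,
$\Spc$ for connective spectra, and $\mathcal{C}^{\simeq}$ for the space
of objects and equivalences in an $\infty$-category $\mathcal{C}$.  From
homotopy theory we use the long exact sequence of a fibration and
Whitehead's theorem.  From \cite{HTT} we use the language of limits and
adjunctions, the Yoneda lemma, and two general facts.
\begin{itemize}
\item[(F1)] If $\mathcal{C}$ has pull-backs, then pull-back makes
$X\mapsto\mathcal{C}_{/X}$ a contravariant functor
\cite[6.1.1.1, 3.2.0.1]{HTT}.
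\item[(F2)] For a small category $I$, the inclusion into $\Fun(I,\T)$ of
the objects local for a set of maps has a left adjoint
\cite[5.5.4.15]{HTT}.
\end{itemize}
These foundations also underlie the $\infty$-categorical proofs cited in
\S\ref{sec:earlier}.  The saving is in the argument built on them.

\section{Units via extensions}

After fixing notation in \S\ref{sec:groups}, we construct in
\S\ref{sec:ext} the fiber sequence relating maps and extensions.  In
\S\ref{sec:deloop} we apply it to two trivial examples; one gives the
existence of deloopings and the other their uniqueness.  Theorem
\ref{thm:main} follows in \S\ref{sec:proof}.

\subsection{Group-like $\einfty$ spaces}\label{sec:groups}

Let $\Fin$ be the category of finite pointed sets
$\mathbf{n}=\{0,1,\dots,n\}$, and let $\mathcal{C}$ have finite
products.  A \emph{commutative monoid} in $\mathcal{C}$ is a functor
$M\colon\Fin\to\mathcal{C}$ whose Segal maps
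$M(\mathbf{n})\to M(\mathbf{1})^{n}$ are equivalences for $n\geq0$.  It
is a \emph{commutative group} if the shear map
$M(\mathbf{2})\to M(\mathbf{1})^{2}$, given by the first projection and
the fold, is also an equivalence.  We write
$\CGrp(\mathcal{C})\subseteq\CMon(\mathcal{C})$ for the resulting
$\infty$-categories.  Thus $\CMon(\T)$ consists of the $\einfty$ spaces,
and
\[
   \G=\CGrp(\T)
\]
consists of those for which $\pi_{0}$ is a group.

Limits in $\G$ are computed pointwise.  Since $\mathbf{0}$ is initial in
$\Fin$, each $G\in\G$ lifts uniquely to pointed spaces, and the
constant point is a zero object $0$ of $\G$.  Put
$\pi_{i}G=\pi_{i}G(\mathbf{1})$.  Translations are equivalences, so a
map in $\G$ which is bijective on $\pi_{i}$ for all $i\geq0$ is an
equivalence.  Let $\G_{\geq n}$ be the full subcategory on which
$\pi_{i}$ vanishes for $i<n$.

The Segal and shear conditions express locality for a set of maps
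between sums of corepresentable functors.  Applying the left adjoint of
(F2) to the functors $\Fin(T,-)$ gives \emph{free objects}
$F_{T}\in\G$, contravariant in $T$, with
\begin{equation}\label{eq:free}
   \map(F_{T},G)\simeq G(T)
\end{equation}
naturally in $T$ and $G$.  We need to know nothing else about them.

\begin{Lemma}[{cf.\ \cite[Proposition 2.8]{GGN}}]\label{lem:EH}
\hspace{5pt}
\begin{enumerate}
\item In $\G$, the inclusions $i_{1},i_{2}$ exhibit $X\times Y$ as a
coproduct of $X$ and $Y$.
\item If $\mathcal{A}$ is $\Spc$ or $\G$, then evaluation at
$\mathbf{1}$ is an equivalence $\CGrp(\mathcal{A})\to\mathcal{A}$.  Its
inverse sends $X$ to $T\mapsto T\wedge X=\coprod_{T\smallsetminus0}X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The fold $\mathbf{2}\to\mathbf{1}$ gives a map
$\mu\colon Z\times Z\simeq Z(\mathbf{2}\wedge-)\to Z$, natural in
$Z\in\G$, with $\mu i_{1}\simeq\id\simeq\mu i_{2}$.  So on homotopy
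classes $(f,g)\mapsto\mu(f\times g)$ is a right inverse of the
restriction map $[X\times Y,Z]\to[X,Z]\times[Y,Z]$.  Naturality for the
two projections shows that $\mu(i_{1}\times i_{2})$ is the identity of
$X\times Y$.  Hence
$\mu(hi_{1}\times hi_{2})=h\mu(i_{1}\times i_{2})=h$, and we have a left
inverse as well.  Replacing $Z$ by $Z^{K}$, for all spaces $K$, gives
the statement for mapping spaces.

(2) Since $\Fin(\mathbf{1},T)=T$, the functor $-\wedge X$ is the
quotient of the free diagram on $X$ at $\mathbf{1}$ by the free diagram
on $X$ at $\mathbf{0}$.  So
$\map(-\wedge X,M)\simeq\map(X,M(\mathbf{1}))$ whenever
$M(\mathbf{0})\simeq0$.  In $\mathcal{A}$ finite coproducts are products
and shear maps are invertible, so $-\wedge X$ is a commutative group.
Thus $X\mapsto-\wedge X$ is left adjoint to evaluation, with invertible
unit.  The counit $\mathbf{n}\wedge M(\mathbf{1})\to M(\mathbf{n})$ is
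also invertible, because its composite with the Segal map is the
canonical map from the coproduct to the product.
\end{proof}

We regard $\linf$ as the functor $\Sp\to\G$ which sends $c$ to
$T\mapsto\linf(T\wedge c)$.

\subsection{Spaces of extensions}\label{sec:ext}

For $X\in\G$, let $\G_{X/\!/X}$ be the $\infty$-category of maps
$E\to X$ equipped with a section, that is, of pointed objects of
$\G_{/X}$.

\begin{Lemma}[Splitting lemma]\label{lem:split}
The functor $\fib\colon\G_{X/\!/X}\to\G$ which takes the fiber of
$E\to X$ is an equivalence.
\end{Lemma}

\begin{proof}
This functor forgets the section and then pulls back along $0\to X$, so
it has the left adjoint $G\mapsto(X\to G\amalg X\to X)$.  By Lemma
\ref{lem:EH}(1), the map $G\amalg X\to X$ is the projection
$G\times X\to X$.  Its fiber is $G$, so the unit is an equivalence.

A section breaks the long exact sequence of $E\to X$ into short exact
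sequences
\[
   0\to\pi_{i}\fib(E)\to\pi_{i}E\to\pi_{i}X\to0\qquad(i\geq0),
\]
so $\fib$ detects equivalences by the five lemma.  By the triangle
identity $\fib$ inverts the counit, which is therefore an equivalence.
\end{proof}

\begin{Definition}
An \emph{extension of $X$ by $G$} is a map $E\to X$ in $\G$ together
with an identification of its fiber with $G$.  We do not require
surjectivity on $\pi_{0}$.  The spaces of extensions, and of extensions
with a chosen section, are
\[
   \Ext(X,G)=(\G_{/X})^{\simeq}\times_{\G^{\simeq}}\{G\},\qquad
   \Spl(X,G)=(\G_{X/\!/X})^{\simeq}\times_{\G^{\simeq}}\{G\}.
\]
\end{Definition}

Taking the fiber is pull-back to the initial object $0$, so it commutes
with pull-back in $X$.  By (F1), both spaces are therefore functors of
$(X,G)\in\G^{\mathrm{op}}\times\G^{\simeq}$.  Lemma \ref{lem:split} says
that $\Spl(X,G)$ is contractible.  Forgetting the section thus gives
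$\Ext(X,G)$ a natural base point.\footnote{Only the base component will
be used.  It is essentially small, since its loop space will turn out
to be $\map(X,G)$.}

\begin{Proposition}\label{prop:seq}
A fiber sequence $\xi=(G\to E\xrightarrow{q}H)$ in $\G$ determines a
fiber sequence of pointed spaces
\[
   \map(X,E)\xrightarrow{q}\map(X,H)\xrightarrow{\partial}\Ext(X,G),
   \qquad\partial f=f^{*}\xi,
\]
natural for all maps in $X$ and for equivalences in $\xi$.
\end{Proposition}

\begin{proof}
By the Yoneda lemma, the point $\xi\in\Ext(H,G)$ is a map of presheaves
$\partial$.  Likewise the diagonal $E\to E\times_{H}E$, which is a
section of $q^{*}\xi$, is a lift of $\partial q$ to $\Spl(-,G)$.  This
gives a square with the stated naturality,
\[
\begin{CD}
\map(X,E) @>>> \Spl(X,G)\\
@V{q}VV @VVV\\
\map(X,H) @>{\partial}>> \Ext(X,G).
\end{CD}
\]
The zero map points the upper left corner, and hence the whole square.
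The fiber on the left over $f\colon X\to H$ is the space of lifts of $f$
to $E$.  The fiber on the right over $\partial f$ is the space of
sections of $X\times_{H}E\to X$.  The map between them sends a lift
$\tilde f$ to $(\id,\tilde f)$, and it is an equivalence by the
universal property of the pull-back.  So the square is cartesian, and
its upper right corner is contractible.
\end{proof}

\subsection{Deloopings and connective spectra}\label{sec:deloop}

\begin{Definition}
For $G\in\G$, let $BG\colon\Fin\to\T_{*}$ be the functor
\[
   BG(T)=\text{the base component of }\Ext(F_{T},G).
\]
\end{Definition}

\begin{Proposition}\label{prop:deloop}
The functor $\Omega\colon\G_{\geq1}\to\G$ is an equivalence.
\end{Proposition}

\begin{proof}
First apply Proposition \ref{prop:seq} to $G\to G\to0$, with $X=F_{T}$.
By \eqref{eq:free} we get a fiber sequence $G(T)\to*\to BG(T)$, that is,
an equivalence
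\[
   G\simeq\Omega BG .
\]
The Segal and shear maps of $BG$ are maps of connected spaces which
become equivalences after looping.  So they are equivalences, and
$BG\in\G_{\geq1}$.

Next let $H\in\G_{\geq1}$, and apply the proposition to
$\Omega H\to0\to H$.  We find that
$\partial\colon H(T)\to\Ext(F_{T},\Omega H)$ has contractible fiber over
the base point.  Since $H(T)$ is connected, $\partial$ is an equivalence
onto the base component:
\[
   H\simeq B\Omega H .
\]
These two identifications are natural for equivalences in $G$ and $H$.
Hence $\Omega\colon(\G_{\geq1})^{\simeq}\to\G^{\simeq}$ is an
equivalence of spaces, with inverse $B$.  In particular $\Omega$ is
essentially surjective, and it induces equivalences on spaces of
automorphisms.

Finally let $X,Y\in\G_{\geq1}$.  By Lemma \ref{lem:EH}(1),
$\End(X\times Y)$ is a space of $2\times2$ matrices, on which $\Omega$
acts entry by entry.  For $f\colon X\to Y$ the matrix
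$\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ is bijective
on homotopy groups, and so is an automorphism.  Forming this matrix and
extracting the lower left entry exhibit
\[
   \Omega\colon\map(X,Y)\to\map(\Omega X,\Omega Y)
\]
as a retract of the equivalence
$\Aut(X\times Y)\to\Aut(\Omega X\times\Omega Y)$.  So $\Omega$ is fully
faithful.
\end{proof}

\begin{Corollary}\label{cor:rec}
The functor $\linf\colon\Spc\to\G$ is an equivalence.
\end{Corollary}

\begin{proof}
By definition, $\Spc$ is the limit along $\Omega$ of the
$\infty$-categories $\T_{*,\geq n}$ of $(n-1)$-connected pointed spaces.
The construction $\CGrp$ commutes with this limit, because
$\Fun(\Fin,-)$ does and $\Omega$ preserves products.  Moreover
$\CGrp(\T_{*,\geq n})\simeq\G_{\geq n}$.  With Lemma \ref{lem:EH}(2) this
gives
\[
   \Spc\simeq\CGrp(\Spc)\simeq
   \lim\bigl(\cdots\xrightarrow{\Omega}\G_{\geq2}
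   \xrightarrow{\Omega}\G_{\geq1}\xrightarrow{\Omega}\G\bigr),
\]
and $\linf$ is the projection to the last term.  A connected $H$ lies in
$\G_{\geq n+1}$ exactly when $\Omega H$ lies in $\G_{\geq n}$.  So every
functor in the tower is an equivalence, by Proposition
\ref{prop:deloop}.
\end{proof}

\subsection{The adjunction: proof of Theorem \ref{thm:main}}
\label{sec:proof}

The functor $\splus$ is symmetric monoidal, so its adjunction with
$\linf$ lifts to commutative algebras \cite[2.4.2.5, 7.3.2.13]{HA}:
\begin{equation}\label{eq:mult}
   \splus\colon\CMon(\T)\rightleftarrows
   (\text{$\einfty$ ring spectra})\colon\linf_{\times}.
\end{equation}
Here $\linf_{\times}R$ is the zero space of $R$ under multiplication,
and $GL_{1}R\in\G$ is the union of its invertible components.  By
Corollary \ref{cor:rec}, the functor $GL_{1}$ has an essentially unique
lift $gl_{1}$ along $\linf\colon\Spc\to\G$.  For connective $b$ we then
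have natural equivalences
\begin{align*}
\map_{\einfty}(\splus\linf b,R)
   &\simeq\map_{\CMon(\T)}(\linf b,\linf_{\times}R)\\
   &\simeq\map_{\G}(\linf b,GL_{1}R)\\
   &\simeq\map_{\Sp}(b,gl_{1}R).
\end{align*}
The first is \eqref{eq:mult}.  The second holds because a homomorphism
from the group $\pi_{0}b$ to a monoid takes invertible values.  The third
is Corollary \ref{cor:rec}. \qed

\subsection{The classical model}\label{sec:classical}

It remains to translate the result into the setting of
\cite[\S3.6]{ABGHR}.  There $C$ is an $\einfty$ operad over the linear
isometries operad: $C(0)$ is a point, $C(1)$ is nondegenerately based,
and each $C(n)$ is contractible, $\Sigma_{n}$-free, and of
$\Sigma_{n}$-CW homotopy type.  An $\einfty$ ring spectrum is a
$C$-algebra in Lewis--May--Steinberger spectra.  Fibrations and weak
equivalences of $C$-algebras are those of the underlying spaces or
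spectra.  We quote three facts about models.
\begin{enumerate}
\item The adjunction $(\splus,\linf)$ lifts to an adjunction between
$C$-spaces and $C$-spectra \cite[p.~366]{LMS}.  It is a Quillen
adjunction, since $\linf$ preserves fibrations and weak equivalences.
\item A Quillen adjunction induces an adjunction between the
$\infty$-categories obtained by inverting weak equivalences, whose
mapping spaces are the derived mapping spaces \cite{MG}.
\item The $\infty$-category of $C$-spaces is equivalent to $\CMon(\T)$,
compatibly with underlying spaces.  This is the comparison of $C$-spaces
with special $\Gamma$-spaces \cite{MT}, \cite[\S\S2--3]{May:biperm},
together with the rectification of diagrams \cite[4.2.4.4]{HTT}.
\end{enumerate}
These supply \eqref{eq:mult} for $C$-spectra.  That adjunction was all we
used about rings, so Theorem \ref{thm:main} holds for $C$-spectra.

\begin{Remark}
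The usual proof of (3) does use bar constructions, as resolutions.  But
(3) concerns all $\einfty$ spaces and makes no assertion about
deloopings.  It is needed only to translate the statement, and the other
$\infty$-categorical proofs need the same translation.
\end{Remark}

In \cite{ABGHR}, a map $\alpha$ from the reduced monad of $C$ to
$Q=\Omega^{\infty}\Sigma^{\infty}$ makes the zero space into a right
Quillen functor $\Omega^{\alpha}$ from spectra to $C$-spaces.  The
classical spectrum of units is $\Sigma^{\alpha}GL_{1}R$, where
$\Sigma^{\alpha}$ is the derived left adjoint.

\begin{Proposition}
There are natural equivalences $\Omega^{\alpha}c\simeq\linf c$ in $\G$
and $\Sigma^{\alpha}GL_{1}R\simeq gl_{1}R$ in $\Sp$.
\end{Proposition}

\begin{proof}
The functor $\Omega^{\alpha}$ preserves products, so it carries the
addition of a spectrum $c$ to a unital multiplication on
$\Omega^{\alpha}c$.  By the Eckmann--Hilton argument on $\pi_{0}$, the
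$\einfty$ space $\Omega^{\alpha}c$ is group-like.  Now
$T\mapsto\Omega^{\alpha}(T\wedge c)$ and
$T\mapsto(\Omega^{\alpha}c)(T\wedge-)$ are commutative groups in $\G$
with the same value at $\mathbf{1}$.  By Lemma \ref{lem:EH}(2) they are
equivalent, naturally in $c$.  On underlying spaces this reads
$\linf(T\wedge c)\simeq(\Omega^{\alpha}c)(T)$, which is the first claim.

Since $\linf c\simeq\linf\tau_{\geq0}c$, Corollary \ref{cor:rec} now
gives
\[
   \map(\Sigma^{\alpha}GL_{1}R,c)\simeq\map_{\G}(GL_{1}R,\linf c)
   \simeq\map(gl_{1}R,\tau_{\geq0}c)\simeq\map(gl_{1}R,c).
\]
The second claim follows by the Yoneda lemma.
\end{proof}

\section{Thom spectra and orientations}\label{sec:thom}

The arguments of this section are those of \cite{ABGHR}.  We include
them so that the obstruction theory is proved here in full.

\subsection{$\einfty$ orientations: proof of Theorem \ref{thm:or}}

The cofiber sequence $gl_{1}R\to p\to b$ shows that $p$ is connective.
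Map the pushout \eqref{eq:thom} into $A$ and apply Theorem
\ref{thm:main}.  The result is a cartesian square
\[
\begin{CD}
\map_{\einfty}(Mf,A) @>>> \map(p,gl_{1}A)\\
@VVV @VVV\\
\map_{\einfty}(R,A) @>{gl_{1}}>> \map(gl_{1}R,gl_{1}A).
\end{CD}
\]
Its vertical fibers over $\varphi$ and $gl_{1}\varphi$ are the spaces (1)
and (2).  Since $p$ is the cofiber of $\Sigma^{-1}f$, the space (2) is
the space of null-homotopies of $gl_{1}\varphi\circ\Sigma^{-1}f$.
Suspension identifies it with (3). \qed

\subsection{$\ainfty$ orientations}

For an $\ainfty$ ring spectrum $R$, take as $BGL_{1}R$ the
$\infty$-groupoid of right $R$-modules equivalent to $R$, as in
\cite[\S7]{ABGHR}.  It is connected, with loop space
$\Aut_{R}(R)\simeq GL_{1}R$.  The Thom spectrum $Mf$ of
$f\colon X\to BGL_{1}R$ is the colimit of $f$ in $R$-modules.  A map
$R\to A$ of $\ainfty$ ring spectra induces
$-\wedge_{R}A\colon BGL_{1}R\to BGL_{1}A$.  An \emph{$A$-orientation} is
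an $R$-module map $Mf\to A$ such that the induced map
$f(x)\wedge_{R}A\to A$ is an equivalence for every $x\in X$.

\begin{Proposition}
The space of $A$-orientations of $Mf$ is equivalent to the space of
null-homotopies of $X\to BGL_{1}R\to BGL_{1}A$.  Each orientation
determines an equivalence $Mf\wedge_{R}A\simeq\splus X\wedge A$.
\end{Proposition}

\begin{proof}
By the universal properties of the colimit and of extension of scalars,
$\map_{R}(Mf,A)$ is the space of natural transformations from
$f\wedge_{R}A$ to the constant diagram of $A$-modules with value $A$.
The orientations are the components consisting of natural equivalences.
These are the paths from $f\wedge_{R}A$ to the constant map in
$\map(X,BGL_{1}A)$.  Taking the colimit of such an equivalence gives the
last statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHR}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins, and C.~Rezk,
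\emph{Units of ring spectra and Thom spectra}, arXiv:0810.4535.
Revised and published in two parts in J. Topol. \textbf{7} (2014); see
arXiv:1403.4320 and arXiv:1403.4325.

\bibitem{BT}
E.~D. B\o rve and P.~Trygsland, \emph{A theorem of Retakh for exact
$\infty$-categories and higher extension functors}, arXiv:2110.05138.

\bibitem{BCFR}
U.~Buchholtz, J.~D. Christensen, J.~G. Taxer\aa s Flaten, and E.~Rijke,
\emph{Central H-spaces and banded types}, arXiv:2301.02636.

\bibitem{GGN}
D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of
multiplicative infinite loop space machines}, Algebr. Geom. Topol.
\textbf{15} (2015), 3107--3153.

\bibitem{LMS}
L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable
homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton
University Press, 2009.

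\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{May:gils}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in
Math. 271, Springer, 1972.

\bibitem{MQRT}
J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra},
with contributions by F.~Quinn, N.~Ray, and J.~Tornehave, Lecture Notes
in Math. 577, Springer, 1977.

\bibitem{May:what}
J.~P. May, \emph{What precisely are $E_\infty$ ring spaces and $E_\infty$
ring spectra?}, Geom. Topol. Monogr. \textbf{16} (2009);
arXiv:0903.2813.

\bibitem{May:biperm}
J.~P. May, \emph{The construction of $E_\infty$ ring spaces from
bipermutative categories}, Geom. Topol. Monogr. \textbf{16} (2009);
arXiv:0903.2818.

\bibitem{MT}
J.~P. May and R.~Thomason, \emph{The uniqueness of infinite loop space
machines}, Topology \textbf{17} (1978), 205--224.

\bibitem{MG}
A.~Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of
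quasicategories}, New York J. Math. \textbf{22} (2016), 57--93.

\bibitem{Nardin}
D.~Nardin, \emph{Introduction to stable homotopy theory}, lecture notes,
Universit\"at Regensburg.

\bibitem{Retakh}
V.~S. Retakh, \emph{Homotopic properties of categories of extensions},
Russian Math. Surveys \textbf{41} (1986), no.~6, 217--218.

\bibitem{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology
\textbf{13} (1974), 293--312.

\bibitem{Sullivan}
D.~Sullivan, \emph{Geometric topology: localization, periodicity and
Galois symmetry. The 1970 MIT notes}, Springer, 2005.

\bibitem{Warn}
D.~W\"arn, \emph{Eilenberg--MacLane spaces and stabilisation in homotopy
type theory}, arXiv:2301.03685.

\bibitem{Yanovski}
L.~Yanovski, \emph{A story of algebra and categories I: algebraic
theories}, arXiv:2611.07927.

\end{thebibliography}

\end{document}
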